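# Belief Elicitation with Competing Incentives: A Cubic Law for Manipulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal bases a decision on the beliefs of $n$ recommenders, who have private stakes in that decision and are paid from a fixed budget. Wüthrich, York and Parkes showed that if recommenders report a probability and are paid by proper scoring rules, then manipulation is linear in the ratio $\tau$ of stakes to budget. We study arbitrary mechanisms and show that this linear law can be broken. For every Lipschitz target decision function, we give a mechanism with expected manipulation $O(\tau^3+\tau/\sqrt n)$ under every common prior, however correlated. The mechanism does not use the prior. It has a unique rationalizable strategy profile, in which beliefs are reported truthfully. No mechanism with bounded actions improves the cubic term, even if it is tailored to the prior. With independent types, the optimal root-mean-square manipulation is $\Theta(\tau/\sqrt n)$. In the original model, this falls below the original lower bound by a factor of order $\sqrt n/\log n$. We also find the optimal regret for yes-or-no decisions.

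## 1 Introduction

The people who know most about a decision often have something to gain from it. Residents know the local flood risk and own the houses that a barrier would protect. Villagers know whether a neighbor will repay a loan and may share in its proceeds. A scoring rule rewards such people for accurate forecasts, but a small exaggeration costs them little and moves the decision their way.

Wüthrich, York and Parkes (2026; henceforth WYP) formalized this problem. Each *recommender* reports a probability, is paid by a strictly proper scoring rule, and has a private stake in the principal's action. WYP prove that manipulation of this kind of mechanism grows linearly in the ratio of stakes to budget. They match their lower bound, up to a logarithm, on a family of piecewise-linear decision functions. In their bounds, additional recommenders help only if the total stake stays fixed. If every recommender brings a stake, a larger crowd is no more reliable than a small one.

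Is this a limit on what a principal can achieve, or only on this kind of mechanism? We allow arbitrary messages and payments, and we also allow correlated types. Our main results are:

1. We introduce the *side-bet mechanism*. For every Lipschitz target and every common prior, it reduces expected manipulation from order $\tau$ to order $\tau^3+\tau/\sqrt n$. For independent types the cubic term disappears.
2. We prove matching lower bounds for all mechanisms, including those designed for the prior and judged by their best equilibrium.
3. We show that manipulation of order $\tau$ is unavoidable in any equilibrium whose strategies do not depend on the prior. This covers dominant strategies.
4. In WYP's own model, with total stake $\gamma$ and budget $\beta$, we show that the optimal manipulation of an average is $\Theta(\gamma/(\beta n^{3/2}))$. Their class of mechanisms cannot go below order $\gamma/(\beta n\log n)$.
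5. For yes-or-no decisions in large crowds, we show that optimal regret scales as the $3/4$ power of the ratio of stakes to budget.

### 1.1 Overview of the Results

We use WYP's flood example.

**Example 1.** A city wants to spend $f(Q)=\ell\bar Q$ on barriers, where $\bar Q$ is the average probability that $n$ residents assign to a flood. Resident $i$ gains $C_iA$ when the city spends $A$, with $|C_i|\le\eta$. The city has budget $\beta$ for payments. Put $\tau=\eta\ell/\beta$. If all residents have stake $\eta$ and interior beliefs, then each overstates by $3\tau$ in WYP's mechanism, whatever the value of $n$.

For this example, the best achievable manipulation $|A-f(Q)|$ is as follows.

| Setting | Measure | Optimal manipulation |
|---|---|---|
| Strategies do not depend on the prior | mean | $\Theta(\ell\tau)$ |
| Any common prior, $n\ge\tau^{-4}$ | mean | $\Theta(\ell\tau^3)$ |
| Independent types, any $n$ | root mean square | $\Theta(\ell\tau/\sqrt n)$ |

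Thus the budget that a large crowd needs for accuracy $\epsilon$ grows as $\epsilon^{-1/3}$ instead of $\epsilon^{-1}$. The upper bounds extend well beyond averages.

**Theorem 2 (informal).** *If $f$ is $\ell/n$-Lipschitz in each belief, then under every common prior the side-bet mechanism has expected manipulation $O(\ell\tau^3+\ell\tau/\sqrt n)$.*

The mechanism has two parts.

The first part makes manipulation visible. Each recommender declares a belief, a stake, and the influence they expect to have. The mechanism computes the misreport that would serve them best and grants its expected effect as an explicit shift of the decision. Truthful declaration then becomes strictly optimal. The error in the decision is a sum of shifts, each of order $\ell\tau/n$ and each known to its owner.

The second part makes the shifts cancel. Each recommender bets on the sign of the total shift of those listed earlier. A bet that the total is positive moves the decision down by enough to outweigh the bettor's own shift. This move is of order $\tau$ relative to the bettor's influence, and that influence is worth a fraction of order $\tau$ of their pay. So the bet overrides the stake whenever the bettor can predict the sign with an advantage of order $\tau^2$. Shifts of order $\tau$ can therefore accumulate only along a bias of order $\tau^2$. The product is the cubic term.

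**Theorem 1 (informal).** *For a target with slopes of order $\ell/n$, there is a common prior under which every equilibrium of every mechanism with bounded actions has expected manipulation $\Omega(\ell\tau^3)$.*

The hard prior has a common shock that tilts the stakes by about $\tau^2$. The shock is too faint for bounded bets to detect, but it adds up across the crowd.

### 1.2 Related work

WYP supply the model and the benchmark. Boutilier (2012) shows how to compensate a single expert whose interest in the decision is known, and bounds misreports when it is known approximately. Cowgill (2026) characterizes profit-maximizing cutoff rules for a single manager who reports both a forecast and a stake. Bergemann et al. (2024) jointly elicit preferences and information for efficient allocation. The first part of our mechanism combines Boutilier's compensation with a quadratic price for influence, as in Lalley and Weyl (2018).

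Bets on other agents' reports go back to Crémer and McLean (1988), whose transfers grow without bound as correlation weakens. McLean and Postlewaite (2002) obtain small transfers when agents are informationally small. Gerardi, McLean and Postlewaite (2009) extract information from biased experts without transfers. These mechanisms use knowledge of the information structure. We seek one guarantee for all common priors, in the spirit of Brooks and Du (2021). Bergemann and Morris (2005) study when such Bayesian and ex post requirements differ.

Hanson and Oprea (2009) observe that traders in a market offset the manipulation they anticipate. Prelec, Seung and McCoy (2017) use predictions about others to correct a crowd. Our bets build on both ideas. We are not aware of an earlier rate for this effect under a budget.

Several tools are borrowed. Lemma 1 uses a standard potential argument from online learning (Cesa-Bianchi and Lugosi 2006). Eliciting a preference through a tiny effect on the outcome follows Abreu and Matsushima (1992). Our lower bound sums incentive constraints along a flow, as in Cai, Devanur and Weinberg (2016), and then integrates by parts, as in the van Trees inequality.

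## 2 Problem Definition

### 2.1 Notation

We write $[x]_u^v$ for $x$ clipped to $[u,v]$, and $\|X\|_2=(\mathbb EX^2)^{1/2}$ for a random variable $X$. All constants, including those in $O$, $\Omega$ and $\Theta$, are universal. We have not optimized them.

### 2.2 Basic Set-up

There is an outcome $O\in\{0,1\}$ and an action $A\in\mathbb R$. The recommenders have types $T=(T_1,\dots,T_n)$ in standard Borel spaces, drawn from a common prior $D$. Type $T_i$ determines a *stake* $C_i$.

Recommenders may disagree about the outcome. If $i$ saw all of $T$, they would assign some probability $P_i(T)$ to $O=1$. Their actual *belief* is $Q_i=\mathbb E[P_i(T)\mid T_i]$. The principal would like to take the action $f(Q)$, for a *target decision function* $f:[0,1]^n\to\mathbb R$. The *manipulation* is $|A-f(Q)|$.

A prior *satisfies $\eta$* if $|C_i|\le\eta$ for all $i$ and all types. It is *independent* if the $T_i$ are independent. WYP use independent priors in which, moreover, each recommender's stake, signal and subjective model are independent of one another. We call these *WYP priors*.

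### 2.3 An Elicitation Mechanism

**Definition 1 (Mechanism).** A mechanism with budget $\beta>0$ has message sets $M_i$, a decision rule $A=F(m)$, and payments $\mathrm{pay}_i(m,o)\ge0$ with $\sum_i\mathrm{pay}_i(m,o)\le\beta$ for all $m,o$. Recommender $i$ has utility $\mathrm{pay}_i+C_iA$.

WYP require $M_i=[0,1]$ and strictly proper payments. We require neither. Our lower bounds also cover randomized mechanisms, by taking expectations, and multi-stage mechanisms, by treating strategies as messages.

### 2.4 Solution Concepts

Lower bounds hold for every Bayes–Nash equilibrium (BNE), pure or mixed. A *prior-independent equilibrium* is a strategy profile in which $i$'s message depends only on $(Q_i,C_i)$, and which is a BNE under every independent prior satisfying $\eta$. Dominant-strategy equilibria are an example.

For upper bounds we use interim correlated rationalizability (Dekel, Fudenberg and Morris 2007). A *conjecture* of a type is a distribution over the outcome and the others' types and messages, which agrees with that type's beliefs about $(O,T_{-i})$. All messages survive round $0$. A message survives round $j$ if it is a best response to a conjecture under which the others' messages survived round $j-1$. It is *rationalizable* if it survives every round. Every BNE uses rationalizable messages almost surely.

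## 3 Manipulation under Individual Bounds on Stakes

In this section priors satisfy $\eta>0$, the target has a slope parameter $\ell>0$, and
$$\tau=\eta\ell/\beta,\qquad L=\ell/n .$$

### 3.1 Lower Bounds on Manipulation

**Definition 2 (Steep target).** A target $f$ is *$(\ell,w)$-steep* if there are intervals $I_i\subseteq[0,1]$ of length $w$, with midpoints in $[\frac1{10},\frac9{10}]$ and endpoints labeled $q_i^-,q_i^+$ in either order, such that
$$f(q_i^+,q_{-i})-f(q_i^-,q_{-i})\ge Lw\qquad\text{for all } i \text{ and all } q_{-i}\in\textstyle\prod_{j\ne i}I_j .$$

Let $H\le\infty$ be the length of an interval that contains the range of $f$ and all actions of the mechanism.

**Theorem 1 (Lower bounds).** *There is a constant $c_0>0$ such that the following holds for every $(\ell,w)$-steep $f$ and every $\tau\le1$.*

*(a) There is a WYP prior satisfying $\eta$ under which every BNE of every mechanism has*
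$$\|A-f(Q)\|_2\ge \frac{c_0\,\ell w\tau}{\sqrt n},\qquad \mathbb E|A-f(Q)|\ge\frac{c_0\,\ell w\tau}{\sqrt{n\log(2+Hn/(\ell w\tau))}} .$$

*(b) There is a prior satisfying $\eta$ under which every BNE of every mechanism has*
$$\mathbb E|A-f(Q)|\ge 10^{-8}\,\ell w^2\tau^3-2H\exp\!\big(-10^4/(w\tau^2)\big).$$

*(c) Every prior-independent equilibrium of every mechanism has $\mathbb E|A-f(Q)|\ge c_0\,\ell w\tau$ under some independent prior satisfying $\eta$.*

The priors in (a) and (b) have finite support and are fixed before the mechanism is chosen. Part (a) shows that exact implementation stays impossible with any message space. Part (c) shows that any improvement on the linear law must use what recommenders believe about each other.

### 3.2 The Side-Bet Mechanism

**Definition 3 (Lipschitz target).** A target $f$ is *$(\ell,w)$-Lipschitz* if there are intervals $I_i\subseteq[0,1]$ of length $w$ such that each map $q_i\mapsto f(q_i,q_{-i})$ is $L$-Lipschitz and is constant on each side of $I_i$.

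Every Lipschitz function qualifies with $w=1$ and some $\ell$. We need no smoothness, monotonicity or symmetry.

The following lemma explains why bets make shifts cancel.

**Lemma 1.** *Let $\xi_i$ be $\mathcal F_i$-measurable with $|\xi_i|\le d$, for arbitrary $\sigma$-fields $\mathcal F_1,\dots,\mathcal F_n$. Put*
$$S_i=\xi_1+\dots+\xi_i,\qquad \phi(x)=\big[x/(d\sqrt n)\big]_{-1}^{1},\qquad \bar\phi_i=\mathbb E[\phi(S_{i-1})\mid\mathcal F_i].$$
*Suppose that $\xi_i\bar\phi_i\le0$ whenever $|\bar\phi_i|>\theta$. Then*
$$\mathbb E|S_n|\le d\sqrt n+nd\theta .$$
*If the $\mathcal F_i$ are independent and $\theta<1/2$, then $\|S_n\|_2\le5d\sqrt n$.*

*Proof.* Let $\epsilon=d\sqrt n$ and $\Phi(x)=\int_0^x\phi$. Then $\Phi(x)\ge|x|-\epsilon/2$. Since $\phi$ is $1/\epsilon$-Lipschitz,
$$\Phi(S_i)\le\Phi(S_{i-1})+\xi_i\phi(S_{i-1})+d^2/(2\epsilon).$$
Also $\mathbb E[\xi_i\phi(S_{i-1})]=\mathbb E[\xi_i\bar\phi_i]\le d\theta$. Summing over $i$ gives the first claim.

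Under independence, $\operatorname{Var}S_i\le\epsilon^2$ and $\bar\phi_i$ is a constant. Suppose $\mathbb ES_{i-1}>3\epsilon$. Chebyshev's inequality gives $\Pr[S_{i-1}<\epsilon]\le1/4$, so $\bar\phi_i\ge1/2$ and $\xi_i\le0$. If instead $\mathbb ES_{i-1}\le3\epsilon$, then $\mathbb ES_i\le4\epsilon$. By induction $\mathbb ES_n\le4\epsilon$, and by symmetry $\mathbb ES_n\ge-4\epsilon$. Hence $\mathbb ES_n^2\le17\epsilon^2$. ∎

Let $\mathcal K_i$ be the set of measurable functions $k:[0,1]\to[-1,1]$ that vanish outside $I_i$, identified up to null sets. Write $\|k\|^2=\frac1w\int_0^1k^2$. Given the others' reported beliefs $r_{-i}$, the *realized slope* of $i$ is
$$K_i=L^{-1}\partial_if(\cdot,r_{-i})\in\mathcal K_i .$$

**Definition 4 (Side-bet mechanism).** Let $a=10w\tau$, and let $\phi$ be as in Lemma 1 with $d=4a$. Recommender $i$ reports

- a belief $r_i\in[0,1]$,
- a stake $s_i\in[-1,1]$, in units of $\eta$,
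- a predicted slope $k_i\in\mathcal K_i$, and
- a bet $z_i\in[-1,1]$.

The mechanism computes the *simulated misreport* $y_i$, which is the smallest maximizer over $y\in I_i$ of
$$\tau s_i\int_0^yk_i-\frac{(y-r_i)^2}{10w}. \tag{1}$$
It then sets
$$\xi_i=\int_{r_i}^{y_i}k_i+as_i-2az_i,\qquad S_i=\sum_{j\le i}\xi_j,\qquad A=f(r)+LS_n .$$
The payment to $i$ is $\frac\beta n\Pi_i$, where
$$\begin{aligned}\Pi_i={}&\mathrm{const}_i(o)-\frac{(r_i-o)^2}{5}-\frac{(y_i-o)^2}{10w}-\frac{\|k_i-K_i\|^2}{20}+\frac{z_i\,\phi(S_{i-1})}{10}\\&-\tau\Big(s_i\int_{r_i}^{y_i}(k_i-K_i)+\frac a2s_i^2+az_i^2\Big),\end{aligned}$$
and $\mathrm{const}_i(o)$ makes the infimum of $\Pi_i$ over message profiles equal to zero.

The first line of $\Pi_i$ contains three quadratic scores and the bet. The second line cancels the gain from misreporting the slope, and prices the influence bought through $s_i$ and $z_i$. Messages are sent simultaneously. The order of the recommenders only determines what each one bets on. All maps are Borel: $K_i$ is weakly continuous in $r_{-i}$, and $y_i$ is covered by the measurable maximum theorem.

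**Theorem 2 (Upper bound).** *Let $f$ be $(\ell,w)$-Lipschitz and $\tau\le1/30$. The side-bet mechanism has budget $\beta$, and under every prior satisfying $\eta$ it has the following properties.*

*(a) Every best response to every conjecture has $r_i=Q_i$ and $s_i=C_i/\eta$. Whenever all recommenders play such responses, $|A-f(Q)|\le40\,\ell w\tau$.*

*(b) Each type has exactly one rationalizable message. These messages form a BNE, in which*
$$\mathbb E|A-f(Q)|\le\frac{40\,\ell w\tau}{\sqrt n}+16000\,\ell w^2\tau^3 .$$

*(c) If the prior is independent, then $\|A-f(Q)\|_2\le200\,\ell w\tau/\sqrt n$ in this BNE.*

Part (a) keeps a linear guarantee even if recommenders are wrong about each other. Parts (b) and (c) use $n+1$ rounds of elimination. The action always lies within $40\ell w\tau$ of $f(r)$, so it is nonnegative, as WYP require, whenever $f\ge40\ell w\tau$.

### 3.3 Bounded-Linear Target Decision Functions

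The family on which WYP prove their tight bounds is
$$f(q)=\bar f+\Big[\frac\ell n\sum_i[q_i-t_0]_{-\alpha}^{\alpha}\Big]_{-\varepsilon}^{\varepsilon},\qquad t_0\in[\tfrac1{10},\tfrac9{10}],\quad\alpha\in(0,1],\quad\varepsilon\ge\frac{\alpha\ell}{10}.$$
Here we list only the recommenders on whom $f$ depends. With total stake $n\eta$, WYP guarantee manipulation at most $12\alpha\ell\tau$.

Allow any action within $3\alpha\ell$ of the range of $f$. Let $\mathrm{opt}_1$ be the least mean manipulation that a mechanism can guarantee over all priors satisfying $\eta$. Let $\mathrm{opt}_2$ be the least root-mean-square manipulation over the independent ones.

**Theorem 3.** *For bounded-linear $f$ and $\tau\le1/30$, we have $\mathrm{opt}_2=\Theta(\alpha\ell\tau/\sqrt n)$ and*
$$\Omega\Big(\alpha^2\ell\tau^3+\frac{\alpha\ell\tau}{\sqrt{n\log(n/\tau)}}\Big)\le\mathrm{opt}_1\le O\Big(\alpha^2\ell\tau^3+\frac{\alpha\ell\tau}{\sqrt n}\Big).$$
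*In particular, $\mathrm{opt}_1=\Theta(\alpha^2\ell\tau^3)$ for $n\ge\alpha^{-2}\tau^{-4}$. These bounds hold whether or not the mechanism may depend on the prior, and whether it is judged by its best BNE or its worst rationalizable profile.*

*Proof.* The function is $(\ell,\min\{2\alpha,1\})$-Lipschitz, so Theorem 2 gives the upper bounds with permitted actions. No clipping occurs on $[t_0-\alpha/10,t_0+\alpha/10]^n$, so $f$ is $(\ell,\alpha/5)$-steep. Apply Theorem 1 with $w=\alpha/5$ and $H=8\alpha\ell$. By $e^{-x}\le24/x^4$, the exponential term in part (b) is less than half of the cubic term. ∎

### 3.4 Pooled Targets and Yes-or-No Decisions

For many targets, two numbers and one bit per recommender suffice. Call $f$ *pooled* if $f(q)=g(\sum_i\psi_i(q_i))$, where $g:\mathbb R\to\mathbb R$ is $1$-Lipschitz, and $\psi_i$ is $L$-Lipschitz and constant on each side of an interval $I_i$ of length $w$. Bounded-linear targets are pooled.

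**Definition 5 (Pooled side-bet mechanism).** Let $b=8w\tau$, and let $\phi$ be as in Lemma 1 with $d=2b$. Recommender $i$ reports a sincere belief $x_i\in[0,1]$, a counted belief $y_i\in I_i$, and a bet $z_i\in\{-1,1\}$. The action is
$$A=g\Big(\sum_i\big(\psi_i(y_i)-Lbz_i\big)\Big).$$
With $\xi_i=(\psi_i(y_i)-\psi_i(x_i))/L-bz_i$ and $S_i=\sum_{j\le i}\xi_j$, the payment is
$$\frac\beta n\Big(\mathrm{const}_i(o)-\frac{(x_i-o)^2}4-\frac{(y_i-o)^2}{8w}+\frac{z_i\phi(S_{i-1})}4\Big),$$
where the constant again makes the infimum zero.

**Theorem 4.** *For pooled $f$ and any $\tau>0$, this mechanism has budget $\beta$. In every BNE under every prior satisfying $\eta$,*
$$\mathbb E|A-f(Q)|\le L\,\mathbb E|S_n|\le\frac{16\,\ell w\tau}{\sqrt n}+512\,\ell w^2\tau^3 .$$

A BNE exists whenever the type sets are finite, since message sets are compact and payoffs are continuous (Glicksberg 1952).

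The action now stays in the range of $g$, so it can be a probability. Suppose that the principal wants to approve a project exactly when $\bar Q>1/2$, and approves with probability $A\in[0,1]$. WYP show that such discontinuous targets suffer constant manipulation at any budget. A mistake near the threshold is cheap, however, so we measure the *regret*
$$\mathbb E\big[\,|\bar Q-\tfrac12|\cdot|A-\mathbf 1\{\bar Q>\tfrac12\}|\,\big].$$

**Theorem 5.** *Let $\kappa=\eta/\beta\le1$ and $n\ge C\kappa^{-3/2}$, for a large enough constant $C$. Some mechanism has regret $O(\kappa^{3/4})$ in every BNE under every prior satisfying $\eta$. Under one such prior with finite support, every BNE of every mechanism has regret $\Omega(\kappa^{3/4})$. Every prior-independent equilibrium has worst-case regret $\Omega(\kappa^{1/2})$.*

## 4 Manipulation under a Total Bound on Stakes

We return to WYP's setting. Types are independent, and the principal knows only a bound $\gamma$ on the total stake:
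$$\sum_i\gamma_i\le\gamma,\qquad\text{where }\gamma_i=\operatorname{ess\,sup}|C_i| .$$
One recommender might hold all of it. For bounded-linear $f$ with $\ell\le\sqrt n/\alpha$, their Theorem 3 gives every mechanism in their class a prior under which, with probability one in every BNE,
$$|A-f(Q)|\ge\frac{1}{640\log(3n)}\cdot\frac{\alpha\gamma\ell^2}{\beta n}-O(\gamma^2)\qquad(\gamma\to0). \tag{2}$$

The recommenders know the bounds $\gamma_i$, since they know the prior. We can therefore ask them how to divide the budget.

**Theorem 6.** *Let $n\ge2$, let $f$ be $(\ell,w)$-Lipschitz, and let $\gamma\ell\le n\beta/120$. There is a mechanism with budget $\beta$ that, under every independent prior with $\sum_i\gamma_i\le\gamma$, has a unique rationalizable strategy profile. This profile is a BNE, and*
$$\|A-f(Q)\|_2\le804\,\frac{w\gamma\ell^2}{\beta n^{3/2}} .$$
*For bounded-linear $f$, the optimal root-mean-square manipulation over WYP priors is $\Theta(\alpha\gamma\ell^2/(\beta n^{3/2}))$.*

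This does not contradict (2), because the mechanism lies outside WYP's class. It shows that restricting to that class costs a factor of at least order $\sqrt n/\log n$.

## 5 Conclusion

Stakes force a principal to give each recommender some influence over the decision. They do not force these influences to add up. Bounded bets cancel everything except sampling noise and a bias that is cubic in the ratio of stakes to budget, and no mechanism with bounded actions removes either one.

Some limits remain. Our improved guarantees hold in expectation and rely on a common prior over types, whereas WYP's hold with probability one after two rounds of reasoning. Our constants are large. For mean manipulation in small crowds, the bounds differ by the square root of a logarithm. Finally, we have not determined the optimal root-mean-square manipulation under correlated priors.

## Appendix A: Proofs

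### A.1 Proof of Theorem 1

We first construct the priors and prove an inequality that does not involve $f$.

**The priors.** Fix an integer $N\ge1$ and put $p=1/(6(N+3))$. For each $i$, let $q_{i,0}=q_i^-,\dots,q_{i,N}=q_i^+$ be equally spaced, and let $q_{i,\star}$ be the midpoint of $I_i$.

A type is a pair $(j,c)$, with a *rung* $j\in\{0,\dots,N,\star\}$ and $c\in\{-1,0,1\}$. It has stake $\eta c$, and it gives probability $q_{i,j}$ to $O=1$ regardless of the others' types.

Under the base distribution $\mu$, the two coordinates are independent and $c$ is uniform. The rung has probability $3p$ for each $0<j<N$, probability $6p$ for each of $0$ and $N$, and probability $1/2$ for $\star$. The product $\mu^n$ is a WYP prior, with the rung as the signal.

Call the types $(j,1)$ with $0\le j<N$ and $(j,-1)$ with $0<j\le N$ *active*. On each numbered rung, the active types have total mass $2p$. Let $\sigma=c$ on active types and $\sigma=0$ on the others. Writing $\mu[X]=\sum_t\mu(t)X(t)$, we have $\mu[\sigma]=0$. So
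$$\mu_\omega=(1+\omega\sigma)\mu$$
is a distribution for each $|\omega|\le1/2$. For a symmetric distribution $\pi$ on $[-\frac12,\frac12]$, the prior $D_\pi$ draws $\omega\sim\pi$ and then draws the types independently from $\mu_\omega$. The posterior of type $t$ about $\omega$ is $(1+\omega\sigma(t))\,\pi(d\omega)$.

Fix a mechanism and a strategy profile. Let $A_i(t,\omega)$ be the expected action when $i$ plays as type $t$ and the others' types are drawn from $\mu_\omega$. The mean action $\bar A(\omega)=\mathbb E[A\mid\omega]$ is a polynomial, and the product rule gives
$$\bar A'(\omega)=\sum_i\mu[\sigma A_i(\cdot,\omega)]. \tag{3}$$

**Lemma 2.** *In every BNE under $D_\pi$,*
$$\mathbb E_\pi\bar A'(\omega)\ge-\frac\beta\eta\Big(8\,\mathbb E_\pi|\omega|+\frac{240\,pw}N\Big).$$
*In every prior-independent equilibrium, $\bar A'(\omega)\ge-\frac\beta\eta\cdot\frac{240\,pw}N$ for all $|\omega|\le1/2$.*

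*Proof.* Fix $i$ and $\omega$, and drop them from the notation. Let $x^o(t)\ge0$ be $i$'s expected payment in outcome $o$ when playing as type $t$. For $t=(j,c)$, define
$$u(t)=q_jx^1(t)+(1-q_j)x^0(t),\qquad\Delta=x^1-x^0,\qquad v=x^0+x^1 .$$
Then $|u|,|\Delta|\le v$. Let $h=q_1-q_0$, so that $|h|=w/N\le1$.

For a function $X$ on types, let $\bar X_j$ be its average over the active types on rung $j$. For $0<j<N$ we have $X(j,\pm1)=\bar X_j\pm\delta_j$, for some $\delta_j$. Therefore $\mu[\sigma X]=2p\big(\bar X_0-\bar X_N+\sum_{0<j<N}\delta_j\big)$, and telescoping gives
$$p\sum_{j=0}^{N-1}\big(\bar X_{j+1}-X(j,1)\big)=-\tfrac12\mu[\sigma X],\qquad p\sum_{j=1}^{N}\big(\bar X_{j-1}-X(j,-1)\big)=\tfrac12\mu[\sigma X]. \tag{4}$$

Let each active type $(j,c)$ deviate by imitating a uniformly random active type on rung $j+c$. Given $\omega$, it gains
$$\eta c\big(\overline{(A_i)}_{j+c}-A_i(j,c)\big)+\bar u_{j+c}-u(j,c)-ch\,\bar\Delta_{j+c}.$$
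Let $G(\omega,\nu)$ be the sum of these gains with weights $p(1+\nu c)$. By (4),
$$G(\omega,\nu)=-\eta\,\mu[\sigma A_i]-\nu\,\mu[\sigma u]+ph(\bar\Delta_0-\bar\Delta_N)-\nu ph\Big(\sum_{j=1}^N\bar\Delta_j+\sum_{j=0}^{N-1}\bar\Delta_j\Big).$$
Since $2p\sum_{j=0}^N\bar v_j\le\mu[v]$, it follows that
$$\eta\,\mu[\sigma A_i]\ge-G(\omega,\nu)-2|\nu|\,\mu[v]-\frac{pw}N(\bar v_0+\bar v_N). \tag{5}$$
In a BNE under $D_\pi$, the form of the posteriors gives $\mathbb E_\pi G(\omega,\omega)\le0$.

It remains to bound the payments. For each $\omega$, the budget constraint gives $\sum_i\mu_\omega[v_i]\le2\beta$. Since $\mu\le2\mu_\omega$, we get $\sum_i\mu[v_i]\le4\beta$. The type $t_\star=(\star,0)$ has mass $1/6$, so $\sum_iv_i(t_\star)\le12\beta$.

This type has no stake, has posterior $\pi$, and does not gain by imitating any type $t$. As $q_\star\in[\frac1{10},\frac9{10}]$,
$$\tfrac1{10}\mathbb E_\pi v(t)\le\mathbb E_\pi\big[q_\star x^1(t)+(1-q_\star)x^0(t)\big]\le\mathbb E_\pi u(t_\star)\le\mathbb E_\pi v(t_\star).$$
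So the terms $\mathbb E_\pi(\bar v_0+\bar v_N)$ sum over recommenders to at most $240\beta$. Take $\nu=\omega$ in (5), sum over $i$, average over $\omega$, and use (3). This proves the first claim.

A prior-independent equilibrium is a BNE under each $\mu_\omega^n$. Then every deviation above is unprofitable for each $\omega$ separately. In particular $G(\omega,0)\le0$, and (5) with $\nu=0$ proves the second claim. ∎

**Proof of the theorem.** Let $m(\omega)=\mathbb E[A-f(Q)\mid\omega]$. Apply (3) to $f(Q)$ in place of $A$. The interior rungs cancel, and steepness gives $\frac d{d\omega}\mathbb E[f(Q)\mid\omega]\le-2p\ell w$.

Choose $N=\lceil240/\tau\rceil$, so that $p\ge\tau/1500$. As $\beta/\eta=\ell/\tau$, Lemma 2 yields
$$\mathbb E_\pi m'(\omega)\ge\frac{\ell w\tau}{1500}-\frac{8\ell}\tau\,\mathbb E_\pi|\omega| . \tag{6}$$

*(a)* Let $\pi$ be the point mass at $0$, and let $Z=\sum_i\sigma(T_i)$. Then
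$$\mathbb E[(A-f(Q))Z]=m'(0)\ge\ell w\tau/1500 .$$
Since $\mathbb EZ^2\le n$, the first bound follows from Cauchy–Schwarz.

For the second bound, let $\Lambda=3+10^4H\sqrt n/(\ell w\tau)$ and $\lambda=\sqrt{2n\log\Lambda}$. Hoeffding's inequality gives $\mathbb E(|Z|-\lambda)_+\le\sqrt{2n}/\Lambda$. Hence
$$m'(0)\le\lambda\,\mathbb E|A-f(Q)|+H\sqrt{2n}/\Lambda\le\lambda\,\mathbb E|A-f(Q)|+\ell w\tau/3000 ,$$
and the bound follows.

*(b)* Let $\pi$ have density proportional to $e^{-|\omega|/\rho}$ on $[-\frac12,\frac12]$, with $\rho\le1/25$. Then $\mathbb E_\pi|\omega|\le\rho$, and the density at the endpoints is at most $e^{-1/(2\rho)}/\rho$. For any polynomial $X$, integration by parts gives
$$\mathbb E_\pi[\operatorname{sgn}(\omega)X(\omega)]\ge\rho\,\mathbb E_\pi X'(\omega)-e^{-1/(2\rho)}\,\big|X(\tfrac12)-X(-\tfrac12)\big| . \tag{7}$$
Take $\rho=w\tau^2/24000$. By (6), $\mathbb E_\pi m'\ge\ell w\tau/3000$. Now apply (7) to $m$, using $|m|\le H$ and $\mathbb E|A-f(Q)|\ge\mathbb E_\pi|m|$.

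*(c)* The second part of Lemma 2 gives $m'(\omega)\ge\ell w\tau/1500$ for every $\omega$. So $|m(\frac12)|$ or $|m(-\frac12)|$ is at least $\ell w\tau/3000$. Both $\mu_{1/2}^n$ and $\mu_{-1/2}^n$ are independent priors. ∎

### A.2 Proof of Theorem 2

**Shifts and budget.** Let $\tilde r_i$ be the point of $I_i$ nearest to $r_i$. For $y\in I_i$ we have $(y-r_i)^2-(\tilde r_i-r_i)^2\ge(y-\tilde r_i)^2$. Comparing $y_i$ with $\tilde r_i$ in (1) gives
$$\frac{(y_i-\tilde r_i)^2}{10w}\le\tau|y_i-\tilde r_i| ,$$
so $|y_i-\tilde r_i|\le a$. Thus, for every message, the interval between $r_i$ and $y_i$ meets $I_i$ in length at most $a$. It follows that
$$\Big|\int_{r_i}^{y_i}k_i+as_i\Big|\le2a,\qquad|\xi_i|\le4a . \tag{8}$$

For fixed $o$, each of the three quadratic scores and the bet varies by at most $1/5$. The last term of $\Pi_i$ varies by at most $\tau(4a+a/2+a)=55w\tau^2<1/5$. Hence $0\le\Pi_i\le1$, and the budget is met.

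**Best responses.** Fix a type with belief $q$ and stake $\eta\bar s$, and fix any conjecture. Let $\bar k\in\mathcal K_i$ and $\bar\phi$ be the conjectured means of $K_i$ and $\phi(S_{i-1})$. Neither depends on $i$'s own message $(r,s,k,z)$.

Divide utility by $\beta/n$. The stake then contributes $\tau\bar sA/L$. Up to terms that do not depend on $i$'s message, the mean of $A/L$ is
$$\int_0^r\bar k+\int_r^yk+as-2az=\int_0^y\bar k+\int_r^y(k-\bar k)+as-2az .$$
The terms of $\Pi_i$ that involve $o$ do not involve the others' messages, so they depend on the conjecture only through $q$. Up to a constant, expected utility is therefore $U_1+U_2+U_3$, where
$$\begin{aligned}
U_1&=\tau\bar s\int_0^y\bar k-\frac{(y-q)^2}{10w},\\
U_2&=\tau(\bar s-s)\int_r^y(k-\bar k)-\frac{\|k-\bar k\|^2}{20}-\frac{\tau a}2(s-\bar s)^2-\frac{(r-q)^2}5,\\
U_3&=\frac{z\bar\phi}{10}-2\tau a\bar sz-\tau az^2 .
\end{aligned}$$

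By Cauchy–Schwarz, the first term of $U_2$ is at most
$$\tau|s-\bar s|\sqrt{aw}\,\|k-\bar k\|\le\frac{\|k-\bar k\|^2}{40}+10\tau^2aw\,(s-\bar s)^2 .$$
Since $10\tau w\le1/3$, we have $U_2\le0$, with equality only at $(r,s,k)=(q,\bar s,\bar k)$. For this report, the objective (1) is $U_1$, so the resulting $y$ also maximizes $U_1$ over $I_i$. The term $U_3$ is strictly concave and involves only $z$. The unique best response is thus
$$r=q,\qquad s=\bar s,\qquad k=\bar k,\qquad z=\Big[\frac{\bar\phi}{20\tau a}-\bar s\Big]_{-1}^1 . \tag{9}$$
When everyone best responds, $A-f(Q)=LS_n$. With (8), this proves (a).

**Uniqueness.** After round 1, every $r_i$ and $s_i$ is truthful. In round 2, therefore, $k_i=\mathbb E[L^{-1}\partial_if(\cdot,Q_{-i})\mid T_i]$, which also fixes $y_i$. The bet $z_1$ is fixed because $S_0=0$.

Suppose that after round $i$, the messages of recommenders $1,\dots,i-1$ are fixed functions of their types. Then $\bar\phi=\mathbb E[\phi(S_{i-1})\mid T_i]$ under every conjecture allowed in round $i+1$, so $z_i$ is fixed too. After $n+1$ rounds, one strategy profile remains. By (9) it is a best response to itself, so it is a BNE and survives all rounds.

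**Manipulation.** In this profile $\xi_i$ is a function of $T_i$. Let $\theta=40\tau a=400w\tau^2$, which is less than $1/2$. If $|\bar\phi_i|>\theta$, then (9) gives $z_i=\operatorname{sgn}\bar\phi_i$, and (8) gives $\xi_i\bar\phi_i\le0$. Apply Lemma 1 with $\mathcal F_i$ generated by $T_i$ and $d=40w\tau$. Multiplying its bounds by $L$ proves (b) and (c). ∎

### A.3 Proof of Theorem 4

For fixed $o$, the three variable terms in the payment vary by at most $1/4$, $1/4$ and $1/2$. So the budget is met. Fix a BNE and divide utility by $\beta/n$. We consider the three reports in turn.

- The report $x_i$ affects $i$'s utility only through its quadratic score. Hence $x_i=Q_i$.
- Let $\tilde Q_i$ be the point of $I_i$ nearest to $Q_i$. Replacing $y_i$ by $\tilde Q_i$ gains at least $(y_i-\tilde Q_i)^2/(8w)$ in expected pay, and loses at most $\tau|y_i-\tilde Q_i|$ through the stake. So $|y_i-\tilde Q_i|\le b$, and $|\psi_i(y_i)-\psi_i(Q_i)|\le Lb$.
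- Let $\bar\phi_i=\mathbb E[\phi(S_{i-1})\mid T_i]$. Changing $z_i$ from $-\operatorname{sgn}\bar\phi_i$ to $\operatorname{sgn}\bar\phi_i$ gains $|\bar\phi_i|/2$ and loses at most $2b\tau$. So $z_i=\operatorname{sgn}\bar\phi_i$ whenever $|\bar\phi_i|>4b\tau$, and then $\xi_i\bar\phi_i\le0$.

Let $\mathcal F_i$ be generated by $i$'s type and message. Given $T_i$, that message is independent of $S_{i-1}$. So Lemma 1 applies with $d=16w\tau$ and $\theta=32w\tau^2$. Finally, $A=g(\sum_i\psi_i(Q_i)+LS_n)$ and $g$ is $1$-Lipschitz. ∎

### A.4 Proof of Theorem 5

**Upper bound.** Use Theorem 4 with $w=1$, $\ell=\kappa^{-3/4}$, $\psi_i(q)=\ell q/n$ and $g(x)=[x+(1-\ell)/2]_0^1$. Then $\tau=\kappa^{1/4}$, and
$$A=\big[\tfrac12+\ell(\bar Q-\tfrac12)+LS_n\big]_0^1 .$$
If $A\ne\mathbf 1\{\bar Q>\frac12\}$, then $\ell|\bar Q-\frac12|\le\frac12+L|S_n|$. The regret is therefore at most $1/(2\ell)+16\tau/\sqrt n+512\tau^3$. This is $O(\kappa^{3/4})$ for $n\ge1/\kappa$.

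**Lower bound.** Use the priors of Section A.1 with $q_{i,j}=j/N$, so that $\mathbb E[\bar Q\mid\omega]=\frac12-2p\omega$. Take $N=\lceil5\kappa^{-1/4}\rceil$, and take the density of part (b) with $\rho=N^{-2}$. Since $240p/N\le40/N^2$, Lemma 2 and (7) give
$$\mathbb E_\pi[\operatorname{sgn}(\omega)\bar A(\omega)]\ge-\frac{48}{\kappa N^4}-e^{-N^2/2}\ge-0.1 .$$
So with probability at least $0.4$, the principal approves while $\omega>0$ or rejects while $\omega<0$.

Now $\Pr[|\omega|\le\rho/10]\le0.1$. By Chebyshev's inequality, $\bar Q$ is within $p\rho/10$ of its conditional mean with probability at least $0.9$, provided $n\ge250/(p\rho)^2=\Theta(\kappa^{-3/2})$. Hence with probability at least $0.2$, the decision is wrong and $|\bar Q-\frac12|\ge p\rho/10$. The regret is $\Omega(p\rho)=\Omega(\kappa^{3/4})$.

**Prior-independent equilibria.** Take $N=\lceil9\kappa^{-1/2}\rceil$. Lemma 2 gives $\bar A(\frac12)-\bar A(-\frac12)\ge-\frac12$, so $\bar A(\frac12)\ge\frac14$ or $1-\bar A(-\frac12)\ge\frac14$. Under the corresponding prior, $\mathbb E\bar Q$ is at distance $p$ from $\frac12$, on the side where that decision is wrong. For $n\ge8/p^2$, Chebyshev's inequality puts $\bar Q$ within $p/2$ of its mean with probability at least $7/8$. The regret is at least $p/16=\Omega(\kappa^{1/2})$. ∎

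### A.5 Proof of Theorem 6

**The mechanism.** Put $\tau=4\gamma\ell/(n\beta)\le1/30$. The action and the normalized payments $\Pi_i$ in Definition 4 depend on stakes and budget only through $\tau$. We keep them and add two kinds of report, using a small $\delta>0$.

First, each $i$ declares $\hat c_i\in[-\gamma,\gamma]$. The action is increased by $\delta\sum_i\hat c_i$, and $i$ receives $\delta(\gamma^2-\hat c_i^2)/2$.

Second, recommender 1 reports a distribution function $G_j$ on $[-\gamma,\gamma]$ for each $j\ge2$, and recommender 2 reports one for $j=1$. Let $\hat\gamma_j$ be the largest absolute value in the support of $G_j$. Recommender 1 is restricted to reports with $\sum_{j\ge2}\hat\gamma_j\le\gamma$. The author of $G_j$ receives
$$\delta\Big(2\gamma-\int_{-\gamma}^\gamma\big(G_j(x)-\mathbf 1\{\hat c_j\le x\}\big)^2dx\Big)\ge0 .$$

In place of $\frac\beta n\Pi_i$, recommender $i$ is paid $B_i\Pi_i$, where
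$$\eta_i=\hat\gamma_i+\gamma/n,\qquad B_i=\beta\eta_i/(4\gamma).$$
For all messages $\sum_i\eta_i\le3\gamma$, so these payments total at most $3\beta/4$. Choose $\delta$ so that the new payments total at most $\beta/4$ and $n\delta\gamma\le\ell w\tau/\sqrt n$.

**Elimination.** Discard the null set of types with $|C_i|>\gamma_i$. The report $\hat c_i$ enters $i$'s utility only through $\delta(C_i\hat c_i-\hat c_i^2/2)$. So $\hat c_i=C_i$ after round 1.

The report $G_j$ affects its author only through its quadratic score. That score is strictly proper, the true distributions are permitted reports, and types are independent. So after round 2, $G_j$ is the distribution function of $C_j$.

From then on, $\eta_i=\gamma_i+\gamma/n$ and $B_i$ are known constants. Divide $i$'s utility by $B_i$. Apart from the terms just treated, it equals
$$\Pi_i+\tau\,\frac{C_i}{\eta_i}\cdot\frac AL,\qquad\text{with }|C_i/\eta_i|\le1 .$$
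This is the utility analyzed in Section A.2, with $\bar s=C_i/\eta_i$. That analysis gives a unique rationalizable profile, which is a BNE, and
$$\|A-f(Q)\|_2\le\frac{200\,\ell w\tau}{\sqrt n}+\delta\gamma\le\frac{201\,\ell w\tau}{\sqrt n}=804\,\frac{w\gamma\ell^2}{\beta n^{3/2}} .$$

For bounded-linear $f$, this applies with $w\le2\alpha$. The matching lower bound is Theorem 1(a) with $\eta=\gamma/n$ and $w=\alpha/5$, whose prior is a WYP prior with $\sum_i\gamma_i=\gamma$. ∎
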